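\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\tOh}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}

\title{Enumerating Frequent Itemsets with Near-Optimal Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Frequent itemset mining is one of the basic problems of data mining: given a list of sets, called transactions, and a threshold $\theta$, output every set that is contained in at least $\theta$ transactions. The worst-case guarantee of the standard algorithms is linear in the database size $N$ for each output. In this paper, we determine the time needed per output after polynomial preprocessing, assuming the Strong Exponential Time Hypothesis (SETH).

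Our first result is a deterministic algorithm with polynomial preprocessing time, polynomial space, and delay $(\theta+d)^{1+\eps}\operatorname{polylog}(N)$, where $d$ is the length of a longest transaction and $\eps>0$ is any constant. Thus, up to logarithmic factors, neither the number of transactions nor the number of items affects the delay. The algorithm uses fast rectangular matrix multiplication near the leaves of a search tree, and a counting argument shows that the rest of the tree is negligible.

Our second result is a matching lower bound. Under SETH, no algorithm with polynomial preprocessing time achieves delay $(\theta+d)^{1-\eps}$, even in the amortized sense, for any polynomial relation between $\theta$ and $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Frequent itemset mining was introduced by Agrawal, Imieli\'nski and Swami~\cite{AIS93} as the main step in finding association rules. The input is a \emph{database} of $m$ \emph{transactions}, each a set of at most $d$ out of $n$ \emph{items}, together with a threshold $\theta\in\{1,\dots,m\}$. The \emph{support} of a set of items is the number of transactions that contain it. The set is \emph{frequent} if its support is at least $\theta$, and the task is to output all frequent sets. We write $N$ for the size of the database and $t$ for the number of frequent sets.

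The problem appears in several communities. In data mining it is the subject of Apriori~\cite{AS94}, Eclat~\cite{Zaki00}, FP-growth~\cite{HPY00} and LCM~\cite{UKA04}. In databases it is the computation of \emph{iceberg cubes}~\cite{BR99}. In enumeration complexity, the case $\theta=1$ is studied as the enumeration of the models of a monotone DNF~\cite{CS21}.

Since $t$ can be exponential in $N$, the relevant measure is the time per output. A \emph{listing} algorithm is judged by its total time as a function of $t$. An \emph{enumeration} algorithm is judged by its \emph{preprocessing time}, spent before the first output, and its \emph{delay}, the longest time from one output to the next output or to termination. Throughout, $\tOh$ hides factors polylogarithmic in $N$.

Backtracking lists the frequent sets in time $O(N)$ each, by scanning the database once per output. It is natural to ask whether polynomial preprocessing can remove this dependence on the database, and what the right bound is then. We answer both questions.

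\begin{enumerate}
\item After polynomial preprocessing, delay $\tOh((\theta+d)^{1+\eps})$ is possible for every $\eps>0$.
\item Under SETH, the exponent $1$ is optimal for each of the two parameters $\theta$ and $d$.
\end{enumerate}

In other words, finding a frequent set costs about as much as writing down $d$ items and the indices of $\theta$ transactions that contain them.

\subsection{Removing the Database from the Delay}

Our main result is the following algorithm.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic algorithm that enumerates all frequent sets, each with its exact support, with preprocessing time $\poly(N)$, space $\poly(N)$, and delay $\tOh((\theta+d)^{1+\eps})$.
\end{theorem}

\subsubsection{Comparison with Prior Work}

A careful implementation of backtracking handles a frequent set $X$ in time proportional to the total length of the transactions containing $X$; see, e.g., Uno, Kiyomi and Arimura~\cite{UKA04}. This is $O(d\cdot\supp(X))$, which can be of order $N$. We are not aware of a worst-case bound for general $\theta$ that is better by a polynomial factor. Theorem~\ref{thm:main} improves on this bound in two ways. It replaces the support by the threshold, which may be far smaller, and it replaces the product by a sum. The second improvement matters even if $\theta$ is a constant fraction of $m$: on a dense $n\times n$ database, the time per output drops from quadratic to $O(n^{1+\eps})$.

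For $\theta=1$, the complements of the frequent sets are the models of a monotone DNF. For this case Capelli and Strozecki~\cite{CS21} obtained delay $O(n^2)$ with exponential space. With polynomial space they obtained amortized time $O(\log(nm))$, in a model where printing a solution takes constant time. They bound the number of terms of a formula by its number of models, and one of our two base cases extends this idea to general thresholds.

Other analyses bound the number of candidate sets whose support must be evaluated~\cite{MT97,GGV05}, rather than the cost of an evaluation. The classic hardness results concern different tasks, such as counting the frequent sets~\cite{GKM03} and listing the maximal ones~\cite{BGKM03}.

Fast matrix multiplication has been used for pairs of items by Amossen and Pagh~\cite{AP09} and for projected tree patterns by Bringmann, Fischer and Wang~\cite{BFW26}. The use closest to ours is due to Comin and Rizzi~\cite{CR18}, who list maximal cliques by processing many search nodes in one rectangular product. Our other base case applies the same batching to itemsets. The main new step is a reduction from arbitrary databases to the two base cases.

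\subsubsection{Discussion of Drawbacks}

\paragraph{Large Preprocessing Time}
The degree of the polynomial in Theorem~\ref{thm:main} depends only on $\eps$, but it grows quickly as $\eps$ tends to zero. We have not optimized it.

\paragraph{Logarithmic Factors}
The delay we prove is $O((\theta+d)^{1+\eps}\log^8N)$. If $N$ is polynomial in $\theta+d$, the logarithms are absorbed by the choice of $\eps$. We do not know whether they can be removed in general.

\paragraph{Fast Matrix Multiplication}
The matrix products we need are extremely unbalanced, so the result is of theoretical interest only. They occur in a single subroutine (Lemma~\ref{lem:small}), and the rest of the algorithm is combinatorial.

\subsection{Matching Lower Bounds}

Neither term of the delay can be improved, even at the price of an arbitrary polynomial dependence on the other parameter. We state this in terms of $n$, which is stronger because $d\le n$.

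\begin{theorem}\label{thm:lower}
Assume SETH, and let $\eps>0$ and $C\ge1$. No algorithm lists all frequent sets in time
\begin{enumerate}
\item[(a)] $\tOh(N^C+t\cdot\theta^{1-\eps}\,n^C)$, or
\item[(b)] $\tOh(N^C+t\cdot n^{1-\eps}\,\theta^C)$.
\end{enumerate}
\end{theorem}

The bounds apply to randomized algorithms that need not report supports. In the hard instances every frequent set has constant size, so part (b) is not caused by the cost of printing. By padding, we obtain tightness for every ratio of the parameters.

\begin{corollary}\label{cor:tight}
Assume SETH, and let $\sigma,\eps>0$. No algorithm lists all frequent sets in time $\poly(N)+t\cdot\tOh((\theta+d)^{1-\eps})$, even on instances with $\theta=\Theta(d^\sigma)$.
\end{corollary}

A problem has \emph{strong polynomial delay} if, after polynomial preprocessing, the delay is polynomial in the size of a solution. Capelli and Strozecki~\cite{CS21} proposed DNF enumeration as a candidate for separating this notion from polynomial delay, and hoped to base the separation on SETH. Theorem~\ref{thm:lower}(a) shows that frequent itemset mining gives such a separation, even if each solution is written as an $n$-bit vector. It says nothing about DNF enumeration itself.

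\subsection{Iceberg Cubes and the Most Frequent Sets}

Consider a relation with $d$ attributes. A \emph{cell} assigns values to some of the attributes, and its \emph{count} is the number of rows that agree with it. The iceberg cube consists of all cells of count at least $\theta$.

\begin{corollary}\label{cor:cube}
For every $\eps>0$, the iceberg cube of a relation with $d$ attributes can be enumerated with polynomial preprocessing time, polynomial space, and delay $\tOh((\theta+d)^{1+\eps})$.
\end{corollary}

One may also prescribe the number of outputs instead of the threshold.

\begin{corollary}\label{cor:topk}
Suppose that at least $k$ sets have positive support, and let $\theta_k$ be the $k$-th largest support. For every $\eps>0$, we can find $k$ sets of largest support in time $\poly(N)+k\cdot\tOh((\theta_k+d)^{1+\eps})$, without knowing $\theta_k$.
\end{corollary}

\section{Technical Overview}

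Write $L=\theta+d$. We use the usual search tree, which has one node for each frequent set. A node stores the transactions containing its set, restricted to the items that may still be added. It branches on these items from the rarest to the most common. This order is a well-known heuristic~\cite{Bayardo98}, and our analysis depends on it.

\paragraph{Two Base Cases}
Suppose first that a node has only $q=\tOh(L^{O(\eps)})$ items left. After merging equal transactions, at most $O(\theta q)$ transactions remain per frequent set in its subtree. Plain backtracking then takes time $\theta\cdot\poly(q)$ per output.

Suppose next that a node has support at most $\theta L^\eps$. Then it has at most $dL^\eps$ items, so its database is an $a\times a$ matrix with $a=L^{1+\eps}$. The supports of all one-item extensions of a set are given by one matrix-vector product. In sufficiently large batches, such products cost only $a^{1+\eps}$ each.

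\paragraph{From Restricted Databases to General Databases}
Call a node \emph{large} if it falls under neither case. We expand large nodes naively. A large node of support $s$ costs $s\cdot\tOh(\poly(L))$, including the start-up cost of the base cases at its children. So we must show that the large nodes have total support at most $\poly(N)+t/L^C$, for a constant $C$ of our choice.

Consider a random database with $s$ transactions and $q$ items, each of density $1/b$. The sets of size $l$ have total support about $\mu_l=s(q/b)^l/l!$. If $q$ is much larger than $b$, then $\mu_l$ grows rapidly until the supports reach $\theta$. Hence the sets of support above $\theta b^h$, which lie at least $h$ levels higher, contribute very little.

We show that the same holds for every database. Call an edge of the tree \emph{steep} if the support drops by a factor of more than $b$, and \emph{flat} otherwise. Paths of steep edges are short, so those starting at the root contribute only $\poly(N)$. When we take a flat edge, the branching order guarantees that all $q$ remaining items have density at least $1/b$. The nodes reached from there by $l$ steep edges have total support \emph{at most} $\mu_l$. On the other hand, convexity and double counting show that these $q$ items produce \emph{at least} $\mu_{l+h}/(8\theta q)$ frequent sets, provided that one of those nodes has support above $8\theta b^h$. The ratio between $\mu_{l+h}$ and $\mu_l$ gives the required factor $L^C$.

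\paragraph{From Listing to Enumeration}
Following Bringmann, Fischer and Wang~\cite{BFW26}, we run the listing algorithm with a time budget and branch whenever the budget runs out. In our tree the number of solutions at least doubles from a child to its parent. This makes the overhead constant on every interval of the execution, so a buffer of polynomial size suffices.

\paragraph{Lower Bounds}
Both reductions add heavily repeated transactions that keep the number of frequent sets small. In the first, deciding whether one candidate is frequent amounts to searching about $\theta$ partial assignments of a formula. In the second, there are about $n$ times more candidates than frequent sets. To arrange this with few transactions, we use a $k$-partite version of a Reed--Solomon construction of Karthik and Manurangsi~\cite{KM19}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $X+i=X\cup\{i\}$. Logarithms are to base $2$ unless stated otherwise.

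\paragraph{Databases}
A database $D$ is a list of $m$ subsets of $[n]$, each of size at most $d$, where $d\ge1$. Transactions may be empty or repeated, and we assume that every item occurs. The size of $D$ is $m+\sum_{T\in D}|T|$. We only use that $N\ge 2$ is an upper bound on this size and on $d$. Thus $N$, $d$ and $\theta$ stay fixed when we pass to a smaller database. The empty set is frequent, since $\theta\le m$.

A \emph{boundary set} is an infrequent set of the form $Y+i$ with $Y$ frequent. A database with $q$ items and $f$ frequent sets has at most $qf$ boundary sets, each of support less than $\theta$. Hence
\begin{equation}\label{eq:boundary}
\bigl|\{(Z,T): Z\text{ is a boundary set contained in the transaction }T\}\bigr|\le\theta qf.
\end{equation}
Here and below, repeated transactions are counted separately.

\paragraph{Machine Model}
We use a word RAM whose words are long enough to address the memory in use. The final algorithm runs in polynomial space and needs words of $O(\log N)$ bits. Sets are printed as lists of items.

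\paragraph{The Search Tree}
A node $v$ of the search tree consists of a frequent set $X_v$, a set $S_v$ of further items, and the database
\[ D_v=(T\cap S_v : T\in D,\ X_v\subseteq T). \]
It has $s_v=\supp(X_v)$ transactions and $n_v=|S_v|$ items. The support of $Y\subseteq S_v$ in $D_v$ equals $\supp(X_v\cup Y)$. We write $f_v$ for the number of frequent sets of $D_v$.

At the root, $X_v=\emptyset$ and $S_v$ is the set of frequent items. To define the children of a node $v$, order $S_v$ as $i_1,\dots,i_{n_v}$ by nondecreasing support in $D_v$. For each $j$ there is a child $w$ with
\[ X_w=X_v+i_j,\qquad S_w=\{i_l: l>j\text{ and }X_w+i_l\text{ is frequent}\}. \]
To \emph{list the subtree of $v$} means to print $X_w$ and $s_w$ for all nodes $w$ in it.

\begin{lemma}\label{lem:tree}
For every node $v$ the following hold.
\begin{enumerate}
\item[(i)] The sets $X_w$ in the subtree of $v$ are exactly the sets $X_v\cup Y$ with $Y$ frequent in $D_v$, each occurring once. In particular, the subtree has $f_v$ nodes and height at most $\min\{d,n_v\}$.
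\item[(ii)] The children $w$ of $v$ satisfy $\sum_w s_w\le ds_v$. In particular, $n_v\le ds_v/\theta$.
\item[(iii)] Every child $w$ satisfies $f_v\ge2f_w$.
\item[(iv)] Given $v$, all its children can be constructed in time $O(s_vd^2\log N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Y$ be a nonempty frequent set of $D_v$, let $i_j$ be its first item, and let $w$ be the corresponding child. Subsets of frequent sets are frequent, so $Y\setminus\{i_j\}$ lies in $S_w$ and is frequent in $D_w$. Conversely, adding $i_j$ to a frequent set of $D_w$ gives a frequent set of $D_v$ with first item $i_j$. The statement follows by induction.

For (ii), each transaction of $D_v$ contributes to at most $d$ children, and each child has support at least $\theta$. For (iii), if $Y$ is frequent in $D_w$, then both $Y$ and $Y+i_j$ are frequent in $D_v$.

For (iv), we number the items of each node consecutively and keep a table of their original names. We count and sort the items, and then send each transaction to its at most $d$ children. Each child counts its items and deletes those outside $S_w$, in time linear in the data it received.
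\end{proof}

Every node lies in at most $d+1$ subtrees. So (i) implies
\begin{equation}\label{eq:sumf}
\sum_v f_v\le(d+1)\,t.
\end{equation}

\section{Fast Matrix Multiplication}

Let $\omega(c,1,1)$ be the exponent of multiplying an $a^c\times a$ matrix by an $a\times a$ matrix over $\mathbb{Q}$. The size of the product gives $\omega(c,1,1)\ge c+1$. We use the classic fact that this bound is attained in the limit.

\begin{theorem}[Lotti and Romani~\cite{LR83}]\label{thm:LR}
$\lim_{c\to\infty}\bigl(\omega(c,1,1)-c\bigr)=1$.
\end{theorem}

\begin{lemma}\label{lem:mm}
For every $\gamma>0$ there is an integer $c=c(\gamma)\ge1$ with the following property. The integer product of an $x\times a$ and an $a\times a$ matrix with entries in $\{0,1\}$ can be computed deterministically in time $O((x+a^c)\,a^{1+\gamma})$.
\end{lemma}

\begin{proof}
Choose $c$ with $\omega(c,1,1)<c+1+\gamma$. For some constant $a_0\ge2$, there is then a bilinear algorithm over $\mathbb{Q}$ for the format $a_0^c\times a_0\times a_0$ with at most $a_0^{c+1+\gamma}$ multiplications. After clearing denominators, it has integer coefficients and computes a fixed multiple of the product. Applied recursively to depth $\lceil\log_{a_0}a\rceil$, it handles $a^c$ rows with $O(a^{c+1+\gamma})$ operations on integers of $O(1+\log a)$ bits, followed by one exact division per entry. We cut the first matrix into $\lceil x/a^c\rceil$ such blocks.
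\end{proof}

\section{Listing in Restricted Databases}

In this section we treat the two base cases. The first concerns nodes with few items. It merges equal transactions, as FP-growth and LCM do~\cite{HPY00,UKA04}, and its analysis extends the amortization of~\cite{CS21}.

\begin{lemma}\label{lem:few}
Given a node $u$ with $n_u\le q$, where $q\ge1$, we can list its subtree in time $O(qs_u+(\theta q^4+d)f_u)$.
\end{lemma}

\begin{proof}
We traverse the subtree. For each node $w$ we store only the distinct transactions of $D_w$, as characteristic vectors over $S_u$, together with their multiplicities. Let $m_w$ be their number. For $w=u$, radix sort produces this representation in time $O(qs_u)$.

To construct one child of $w$, we select the transactions that contain the new item, count the supports of the items, delete the items not needed, and merge equal vectors by radix sort. This takes time $O(qm_w)$. Sorting the items and constructing all children thus takes time $O(q^2m_w)$.

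Each distinct transaction of $D_w$ is either a frequent set of $D_w$ or contains a boundary set. By~\eqref{eq:boundary}, we get $m_w\le f_w+\theta qf_w$. The subtree has height at most $q$, so $\sum_wf_w\le(q+1)f_u$. Hence the traversal takes time $O(\theta q^4f_u)$, plus $O(d)$ per node for printing.
\end{proof}

The second case concerns nodes whose database fits in a small matrix.

\begin{lemma}\label{lem:small}
Let $0<\gamma\le1$ and $c=c(\gamma)$. Given a node $u$ and an integer $a\ge\max\{s_u,n_u,d\}$, we can list the subtree of $u$ in time $O(a^{c+3}+a^{1+\gamma}f_u)$.
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix of $D_u$, with a row for each transaction and a column for each item, padded with zeros to size $a\times a$. For $Y\subseteq S_u$, let $\chi_Y\in\{0,1\}^a$ be the row vector indicating the transactions that contain $Y$. Then $(\chi_YM)_i$ is the support of $Y+i$ in $D_u$.

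We generate the frequent sets of $D_u$ in order of size, starting from $\emptyset$. Suppose that we have all frequent sets of size $j$ and their vectors. Stack these vectors into a matrix and multiply it by $M$ using Lemma~\ref{lem:mm}. For each such set $Y$ and each item $i$ larger than all items of $Y$, we keep $Y+i$ if $(\chi_YM)_i\ge\theta$. Its vector is the entrywise product of $\chi_Y$ with column $i$ of $M$. This generates each frequent set of size $j+1$ exactly once, together with its support.

For every generated set $Y$ we print $X_u\cup Y$, which is correct by Lemma~\ref{lem:tree}(i). Outside the matrix products we spend time $O(a)$ per set. There are at most $d+1\le a+1$ products, with $f_u$ rows in total. They take time $O((f_u+a^{c+1})a^{1+\gamma})$.
\end{proof}

\section{From Restricted Databases to General Databases}

We now reduce arbitrary databases to the two base cases. The goal of this section is the following listing algorithm.

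\begin{theorem}[Theorem~\ref{thm:main} for Listing]\label{thm:listing}
For every $\eps>0$, all frequent sets and their supports can be listed deterministically in time $\poly(N)+O(t\cdot(\theta+d)^{1+\eps}\log^8N)$.
\end{theorem}

\subsection{Dense Items Create Many Frequent Sets}

Suppose that all items have density at least $1/b$. By convexity, the sets of size $r$ have a large total support. This alone does not give many frequent sets, since the support could be concentrated on few of them. The next lemma overcomes this by growing each set inside a transaction until it becomes a boundary set, whose support is less than $\theta$. The growing step is the double counting from Sperner's theorem.

\begin{lemma}\label{lem:dense}
Consider a database of size at most $N$ with $s$ transactions, $q$ items and $f$ frequent sets. Let $b\ge2$ and $r\ge1$ be integers, and put $\lambda=q/b$. Suppose that every item has support at least $s/b$, that $s\ge8\theta b^r$, and that $\lambda\ge8\log^2N$. Then
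\[ \frac{s\lambda^r}{r!}\le8\theta qf. \]
\end{lemma}

\begin{proof}
Write $\mu=s\lambda^r/r!$. From $N\ge s\ge8\cdot2^r$ we get $r\le\log N-3$, and hence $\lambda\ge2r^2$. Call a transaction \emph{long} if it has at least $\lambda/4$ items. Consider pairs $(Y,T)$ where $T$ is a long transaction and $Y\subseteq T$ has size $j$. Let $F_j$ be the number of such pairs with $Y$ frequent, and $G_j$ the number with $Y$ a boundary set.

\begin{claim}
$F_r\ge\mu/8$.
\end{claim}

To prove the claim, we first count all pairs $(Y,T)$ with $Y\subseteq T$ and $|Y|=r$. The average length of a transaction is at least $\lambda$. We have $\binom{x}{r}\ge\max\{x-r,0\}^r/r!$, and the right side is convex and nondecreasing in $x$. So the number of pairs is
\[ \sum_T\binom{|T|}{r}\ge\frac{s(\lambda-r)^r}{r!}\ge\mu\Bigl(1-\frac{r^2}{\lambda}\Bigr)\ge\frac{\mu}{2}. \]
The pairs in which $T$ is not long number at most $s(\lambda/4)^r/r!\le\mu/4$. The pairs in which $Y$ is infrequent number at most $\theta q^r/r!=\theta b^r\lambda^r/r!\le\mu/8$. Subtracting both proves the claim.

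We now distinguish two cases.

\medskip\noindent\textbf{Case 1:} some frequent set has a size $j$ with $2j+1>\lambda/4$. Then
\[ j>\log^2N-\tfrac12\ge(\log N-2)\log N\ge(r+1)\log N. \]
All its subsets are frequent. Since $s,\lambda\le N$, we get $f\ge2^j\ge N^{r+1}\ge\mu$.

\medskip\noindent\textbf{Case 2:} every frequent set has a size $j$ with $2j+1\le\lambda/4$. Then each pair $(Y,T)$ counted by $F_j$ satisfies $|T\setminus Y|\ge j+1$. Each item $i\in T\setminus Y$ gives a pair $(Y+i,T)$ counted by $F_{j+1}$ or by $G_{j+1}$, and each such pair arises at most $j+1$ times. Hence $F_j\le F_{j+1}+G_{j+1}$ for all $j$. As $F_j=0$ for $j>q$, the claim and~\eqref{eq:boundary} give
\[ \mu/8\le F_r\le\sum_{j>r}G_j\le\theta qf. \qedhere \]
\end{proof}

\subsection{The Total Support of Large Nodes}

Assume without loss of generality that $\eps\le1$ is rational. Fix the constants
\[ \gamma=\eps/8,\qquad c=c(\gamma),\qquad h=\lceil(2c+13)/\gamma\rceil, \]
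and set
\[ L=\theta+d,\qquad b=\lceil L^{\gamma/h}\rceil,\qquad K=8b^h,\qquad Q=8b^{h+1}\lceil\log N\rceil^2. \]
Then $2\le b\le L\le 2N$ and $L^\gamma\le b^h\le2^hL^\gamma$. Thus $K=O(L^\gamma)$ and $Q=O(L^{2\gamma}\log^2N)$.

A node $v$ is \emph{large} if $s_v>K\theta$ and $n_v>Q$. Neither $s_v$ nor $n_v$ increases from a node to its child, so all ancestors of a large node are large.

\begin{lemma}\label{lem:mass}
We have $\displaystyle\sum_{v\text{ large}}s_v\le(1+\log N)\,N^{1+h/\gamma}+\frac{16\,t}{L^{2c+7}}$.
\end{lemma}

\begin{proof}
Call the edge from a node $v$ to its child $w$ \emph{flat} if $s_w\ge s_v/b$, and \emph{steep} otherwise. Deleting the flat edges splits the tree of large nodes into components. We bound the total support of each component.

\medskip\noindent\textbf{The component of the root.}
A node $w$ at depth $l$ in this component satisfies $1\le s_w\le m/b^l$. So only depths with $b^l\le m$ occur, and there are at most $1+\log N$ of them. By Lemma~\ref{lem:tree}(ii), the nodes at depth $l$ have total support at most $md^l$. Since $d\le L\le b^{h/\gamma}$, this is at most $m^{1+h/\gamma}$. We obtain the first term.

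\medskip\noindent\textbf{The other components.}
Fix a component with topmost node $u$ and height $\ell$. Let $v$ be the parent of $u$, so the edge from $v$ to $u$ is flat. Put
\[ s=s_v,\qquad q=n_u,\qquad\lambda=q/b,\qquad r=\ell+h,\qquad\mu_l=s\lambda^l/l!. \]
The nodes of the component at distance $l$ from $u$ correspond to distinct $l$-subsets of $S_u$. Each of them has support at most $s/b^l$. Their total support is therefore at most $\binom{q}{l}s/b^l\le\mu_l$.

We apply Lemma~\ref{lem:dense} to the database $D_v$ restricted to the items $S_u$. It has $s$ transactions and at most $f_v$ frequent sets. Let us check the three assumptions.
\begin{itemize}
\item Every item of $S_u$ comes after the item that defines $u$ in the order at $v$. Its support in $D_v$ is thus at least $s_u\ge s/b$.
\item The component contains a large node $w$ at distance $\ell$ from $u$. So $8\theta b^h<s_w\le s/b^\ell$, which gives $s\ge8\theta b^r$.
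\item Since $u$ is large, $\lambda>Q/b\ge8b^h\log^2N$.
\end{itemize}
The first point also gives $q\cdot s/b\le sd$, that is, $q\le db$. We conclude that $\mu_r\le8\theta db\,f_v$.

The second point gives $r\le\log N$. So for all $l<r$ we have
\[ \frac{\mu_{l+1}}{\mu_l}=\frac{\lambda}{l+1}\ge b^h\ge\max\{2,L^\gamma\}. \]
Hence the total support of the component is at most
\[ \sum_{l=0}^{\ell}\mu_l\le2\mu_\ell\le\frac{2\mu_r}{L^{\gamma h}}\le\frac{16\,\theta db\,f_v}{L^{2c+13}}. \]

By Lemma~\ref{lem:tree}(ii), each node $v$ has at most $db$ flat edges to its children. Summing over all flat edges and using~\eqref{eq:sumf}, these components together contribute at most
\[ \frac{16\,\theta d^2b^2(d+1)\,t}{L^{2c+13}}\le\frac{16\,t}{L^{2c+7}}, \]
because each of $\theta$, $b$ and $d+1$ is at most $L$.
\end{proof}

\subsection{Final Assembly}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
We construct the root and call the following function on it.

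\medskip
\begin{algorithmic}
\Function{list}{$v$}
  \If{$n_v\le Q$}
    \State list the subtree of $v$ by Lemma~\ref{lem:few} with $q=Q$
  \ElsIf{$s_v\le K\theta$}
    \State list the subtree of $v$ by Lemma~\ref{lem:small} with $a=KL$
  \Else
    \State print $X_v$ and $s_v$
    \State construct the children of $v$ and call \textsc{list} on each
  \EndIf
\EndFunction
\end{algorithmic}
\medskip

In the second case, Lemma~\ref{lem:tree}(ii) gives $n_v\le Kd$, so Lemma~\ref{lem:small} applies. Correctness follows from Lemma~\ref{lem:tree}(i).

The running time of each base case is a start-up term plus a term proportional to the number of sets it prints. The time per set is
\[ O(\theta Q^4+d)=O(L^{1+8\gamma}\log^8N)\qquad\text{or}\qquad O((KL)^{1+\gamma})=O(L^{1+3\gamma}). \]
The base cases handle disjoint subtrees, so these terms sum to $O(tL^{1+\eps}\log^8N)$.

We charge each start-up term to the parent of the node, which is large. If the root itself is a base case, its start-up term is $\poly(N)$. A large node $v$ has at most $ds_v$ children, of total support at most $ds_v$. So the cost of expanding $v$, together with the charges it receives, is
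\[ O\bigl(s_vd^2\log N+ds_v\,Q+ds_v\,(KL)^{c+3}\bigr)=O\bigl(s_v\,L^{2c+7}\log^2N\bigr). \]
By Lemma~\ref{lem:mass}, the sum over all large nodes is $\poly(N)+O(t\log^2N)$.
\end{proof}

\section{From Listing to Enumeration}

It remains to turn the amortized bound into a bound on the delay, and to limit the space. The recursion below is the budgeted recursion of Bringmann, Fischer and Wang~\cite[Section~8]{BFW26}, applied to our search tree. Their general theorem does not bound the space, so we give a direct analysis based on Lemma~\ref{lem:tree}(iii).

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:listing} to the databases $D_v$. It gives integers $P=\poly(N)$ and $g=O(L^{1+\eps}\log^8N)$ such that the subtree of any given node $v$ is listed within $P+gf_v$ steps. We may assume that $g>d$ and that $P$ steps suffice to construct the root or all children of a node. Set $B=NP$. The following function \emph{emits} each frequent set once, with its support. Emitted sets go to a buffer, from which they are printed later.

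\medskip
\begin{algorithmic}
\Function{visit}{$v$}
  \State run \textsc{list}$(v)$ for at most $P+gB$ steps, withholding its output
  \If{the run finished}
    \State emit its output
  \Else
    \State discard the run, and emit $X_v$ with $s_v$
    \State construct the children of $v$ and call \textsc{visit} on each
  \EndIf
\EndFunction
\end{algorithmic}
\medskip

Not counting its recursive calls, every call takes time $O(gB)$. If the run finishes, the call also takes time $O(P+gf_v)$. Otherwise we say that the call \emph{branches}, and then $f_v>B$.

\begin{claim}
A call \textsc{visit}$(u)$, including its recursive calls, takes time $O(P+gf_u)$.
\end{claim}

\begin{proof}
For $j\ge0$, consider the nodes $v$ in the subtree of $u$ with $2^jB<f_v\le2^{j+1}B$. By Lemma~\ref{lem:tree}(iii), none of them is an ancestor of another. Their subtrees are disjoint, so there are at most $f_u/(2^jB)$ of them. Summing over $j$, at most $2f_u/B$ calls branch, and they cost $O(gf_u)$ in total.

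Every node has at most $N$ children. So there are at most $1+2Nf_u/B=1+2f_u/P$ other calls. They handle disjoint subtrees and hence cost $O(P+gf_u)$ in total.
\end{proof}

Now let $W=(d+1)B$, and consider the execution of \textsc{visit} on the root.

\begin{claim}
Every time interval in which at most $W$ sets are emitted has length $O(gW)$.
\end{claim}

\begin{proof}
A call is \emph{partial} if its execution overlaps the interval but is not contained in it. Such a call is on the recursion stack at one of the two endpoints. So there are at most $2(d+1)$ partial calls, and their own work takes time $O(gW)$.

Every other step in the interval belongs to a maximal call that is contained in the interval. Such a call is the root call or a child of a partial call, so there are at most $1+2(d+1)N$ of them. Together they emit at most $W$ sets. By the previous claim, they take time $O((d+1)NP+gW)=O(gW)$.
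\end{proof}

Divide the emitted sets into consecutive blocks of $W$ sets, where the last block may be shorter. By the second claim, there is a constant $\kappa$ such that, from the start or from the end of a block, $\kappa gW$ steps suffice to complete the next block or to terminate.

During preprocessing we compute the first block. We then print the current block one set at a time. After each printed set, we advance \textsc{visit} by $\kappa g$ steps, pausing as soon as the next block is complete. When a full block has been printed, the next block is complete or \textsc{visit} has terminated. So the delay is $O(g)$, and the preprocessing time is $O(gW)=\poly(N)$.

At any time we store two blocks, one run of \textsc{list} of polynomial length, and the children of at most $d+1$ nodes. This takes polynomial space, which completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Applications}

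\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Take the pairs (attribute, value) that occur in the relation as items, and the rows as transactions of length $d$. A set of positive support has at most one item per attribute, so it is a cell, and its support is the count of that cell. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topk}]
We have $\theta\le\theta_k$ if and only if the enumeration with threshold $\theta$ produces at least $k$ sets. We can test this by stopping it after $k$ outputs. Doubling $\theta$ from $1$ and then using binary search, we find $\theta_k$ with $O(\log N)$ tests, all with $\theta\le2\theta_k$.

We then list the sets of support at least $\theta_k+1$. Say there are $k'<k$ of them. Among the first $k$ outputs for threshold $\theta_k$, at least $k-k'$ have support exactly $\theta_k$. We add $k-k'$ of these.
\end{proof}

\subsection{Open Directions}

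\paragraph{Closed sets}
A frequent set is closed if no proper superset has the same support. Can the closed frequent sets be enumerated with the delay of Theorem~\ref{thm:main}? Our analysis does not carry over, since Lemma~\ref{lem:dense} counts sets that may have the same closure.

\paragraph{Preprocessing time}
Can the degree of the preprocessing polynomial be made independent of $\eps$?

\section{Conditional Lower Bounds}

We use the following hypothesis~\cite{IP01}, in its usual form for randomized algorithms.

\paragraph{Strong Exponential Time Hypothesis (SETH)}
For every $\delta>0$ there is a $w$ such that no randomized algorithm decides the satisfiability of $w$-CNF formulas with $\nu$ variables in time $O(2^{(1-\delta)\nu})$.

\medskip
In the $k$-Orthogonal Vectors problem ($k$-OV), we are given sets $U_1,\dots,U_k\subseteq\{0,1\}^\Delta$ of $M$ vectors each. We must decide whether some $(u_1,\dots,u_k)\in U_1\times\dots\times U_k$ is \emph{orthogonal}, meaning that there is no coordinate in which all $k$ vectors are $1$. SETH implies that, for all $k\ge2$ and $\delta>0$, no randomized algorithm solves $k$-OV with $\Delta\le\log^2M$ in time $O(M^{k-\delta})$~\cite{Williams05,VW18}.

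A randomized listing algorithm is assumed to always obey its time bound and to be correct with probability at least $2/3$. In the proofs below we may assume that $\eps<1$ and that $C$ is an integer.

\subsection{Dependence on the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Suppose that such an algorithm exists, and let $\Psi$ be a $w$-CNF formula with $\nu$ variables. Set
\[ y=\lceil2(wC+1)/\eps\rceil,\qquad k=2Cy. \]
Note that $k\ge y\ge w+1$. After adding $O(1)$ unused variables, split the variables into $k+y$ blocks of equal size. Each block has $q=2^{\nu/(k+y)}$ assignments, which we identify with $[q]$. The last $y$ blocks together have $Z=q^y$ assignments. Assign each clause to a $w$-subset $J\subseteq[k]$ that includes every one of the first $k$ blocks in which the clause has a variable.

The items are the pairs $(J,\alpha)$, where $J\subseteq[k]$ has size $w$ and $\alpha\in[q]^J$. Such an item \emph{mentions} the $w$ pairs $(i,\alpha_i)$ with $i\in J$, and it is determined by them. There are two kinds of transactions.
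\begin{itemize}
\item For each $(i,x)\in[k]\times[q]$, take $Z$ copies of the set of all items that do not mention $(i,x)$.
\item For each assignment $z$ of the last $y$ blocks, take the set $T_z$ of all items $(J,\alpha)$ such that $\alpha$ and $z$ satisfy all clauses assigned to $J$.
\end{itemize}
If the items of a set $X$ mention $\rho(X)$ different pairs in total, then
\[ \supp(X)=Z\,(kq-\rho(X))+|\{z:X\subseteq T_z\}|. \]
Set $\theta=Z(kq-k)+1$.

The second summand is at most $Z$, so every frequent set has $\rho(X)\le k$. For any $k$ pairs, at most $\binom{k}{w}$ items mention only these pairs. Hence $t\le(kq)^k\,2^{\binom{k}{w}}=O(q^k)$.

For $\alpha\in[q]^k$, let $X_\alpha$ consist of the items $(J,\alpha|_J)$ for all $J$. Then $\rho(X_\alpha)=k$. So $X_\alpha$ is frequent if and only if it is contained in some $T_z$, that is, if and only if $\alpha$ extends to a satisfying assignment. We can therefore decide $\Psi$ by listing the frequent sets and looking for one of the form $X_\alpha$.

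We have $n=O(q^w)$, $\theta=O(q^{y+1})$ and $N=O(q^{y+1+w})=O(q^{2y})$. Up to factors $\poly(\nu)$, the construction and the inspection of the output take time $q^k$, and the listing takes time
\[ q^{2yC}+q^{k+(y+1)(1-\eps)+wC}=O\bigl(q^{k+y-\eps y/2}\bigr). \]
Since $k+y=(2C+1)y$, the total time is $2^{(1-\delta)\nu}\poly(\nu)$ with $\delta=\eps/(4C+2)$. As $\delta$ does not depend on $w$, this contradicts SETH.
\end{proof}

\subsection{Dependence on the Number of Items}

We reduce from $k$-OV and use the vectors as items. We want a set of $k$ items to be frequent only if it is an orthogonal tuple. The difficulty is to exclude sets with two items from the same $U_i$, while using far fewer than $M$ transactions. Karthik and Manurangsi~\cite{KM19} met this difficulty for closest pairs and resolved it with cosets of Reed--Solomon codes. We adapt their construction to $k$ parts.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
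Suppose that such an algorithm exists. Set
\[ k=2C+1,\qquad e=\lceil6C/\eps\rceil,\qquad E=ke, \]
and consider a $k$-OV instance with $1\le\Delta\le\log^2M$ and $M$ sufficiently large. The items are the $n=kM$ vectors, where we regard the sets $U_i$ as disjoint. A \emph{transversal} is a set with exactly one item from each $U_i$.

\medskip\noindent\textbf{Footprints.}
Choose a prime $q$ with $M^{1/e}\le q\le2M^{1/e}$. Within each $U_i$, give the vectors $u$ distinct polynomials $p_u\in\mathbb{F}_q[x]$ of degree less than $e$. For each pair $i<j$, take a separate copy $\Pi_{ij}$ of the plane $\mathbb{F}_q^2$ and an independent, uniformly random monic polynomial $\varphi_{ij}$ of degree $E$. The \emph{footprint} $\Phi(u)$ of $u\in U_i$ is the union of
\begin{itemize}
\item the graph of $p_u$ in $\Pi_{ij}$, for each $j>i$, and
\item the graph of $p_u+\varphi_{ji}$ in $\Pi_{ji}$, for each $j<i$.
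\end{itemize}
It has $F=(k-1)q$ points. We write $\Phi(X)=\bigcup_{u\in X}\Phi(u)$.

Two footprints from the same $U_i$ share at most $(k-1)(e-1)<E$ points. For $u\in U_i$ and $u'\in U_j$ with $i<j$, the shared points correspond to the roots of $\varphi_{ij}+p_{u'}-p_u$. This is a uniformly random monic polynomial of degree $E$, so at most $E$ points are shared. Call a transversal \emph{aligned} if every two of its footprints share exactly $E$ points. A fixed transversal is aligned with probability
\[ \Bigl(\binom{q}{E}\Big/q^E\Bigr)^{\binom{k}{2}}=\Omega(1). \]
Let $A=kF-\binom{k}{2}E$.

\begin{claim}
Every set $X$ of at least $k$ items has $|\Phi(X)|\ge A$. Equality holds if and only if $X$ is an aligned transversal.
\end{claim}

Indeed, the size of a union is at least the sum of the sizes minus the sum of the pairwise intersections. For $|X|=k$ this gives $|\Phi(X)|\ge A$. Equality forces every two footprints to share $E$ points, so $X$ is an aligned transversal. Conversely, each plane meets only two footprints of a transversal, so an aligned transversal attains equality. If $|X|>k$, then any $k+1$ of its footprints cover at least $(k+1)F-\binom{k+1}{2}E=A+F-kE$ points. This exceeds $A$ for large $M$, which proves the claim.

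\medskip\noindent\textbf{The database.}
Let $R=2^k\Delta$. There are again two kinds of transactions.
\begin{itemize}
\item For each of the $\binom{k}{2}q^2$ points, take $R$ copies of the set of all items whose footprint avoids the point.
\item For each coordinate $l\in[\Delta]$ and each $\pi\in\{0,1\}^k$ other than the all-ones vector, take the set $\bigcup_i\{u\in U_i:u[l]=\pi_i\}$.
\end{itemize}
Set $\theta=R\bigl(\binom{k}{2}q^2-A\bigr)+\Delta$.

A set $X$ lies in $R\bigl(\binom{k}{2}q^2-|\Phi(X)|\bigr)$ transactions of the first kind. There are fewer than $R$ transactions of the second kind. So by the claim, a frequent set of size at least $k$ is an aligned transversal. A transversal lies in exactly one transaction of the second kind for each coordinate in which its vectors are not all $1$, and in no others. Hence the frequent sets of size at least $k$ are exactly the aligned orthogonal transversals.

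\medskip\noindent\textbf{The algorithm for $k$-OV.}
We have $\theta\le m=O(q^2\Delta)=O(M^{3/e})$ and $N=O(M^2)$. Thus $\theta^C=O(M^{\eps/2})$ and $N^C=O(M^{k-1})$. If there is no orthogonal tuple, then $t\le(kM+1)^{k-1}$, and the listing algorithm finishes within time
\[ \tOh\bigl(M^{k-1}+M^{k-1}\cdot M^{1-\eps}\cdot M^{\eps/2}\bigr)=\tOh\bigl(M^{k-\eps/2}\bigr). \]
We run it for this long. We answer yes if it has not finished, or if the first set of size $k$ that it prints is an orthogonal transversal. On a no-instance we never answer yes. On a yes-instance, a fixed orthogonal tuple is aligned with constant probability, and in that case we answer yes with probability at least $2/3$. A constant number of repetitions solves $k$-OV in time $\tOh(M^{k-\eps/2})$, which contradicts SETH.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Given any instance, let
\[ d'=\max\{n,\lceil(\theta+1)^{1/\sigma}\rceil\},\qquad\theta'=\lceil(d')^\sigma\rceil>\theta. \]
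Add $\theta'-\theta$ copies of the transaction $[n]$ and one transaction of $d'$ new items, and raise the threshold to $\theta'$. The new items have support $1<\theta'$, so the frequent sets do not change. The new instance has size $\poly(N)$, its longest transaction has length $d'$, and $\theta'=\Theta((d')^\sigma)$. Moreover,
\[ \theta'+d'=O(\theta+\theta^{1/\sigma}+n+n^\sigma). \]
This is $O(\theta n^\sigma)$ if $\sigma\ge1$, and $O(n\theta^{1/\sigma})$ if $\sigma\le1$. So an algorithm as in the corollary would contradict part (a) or part (b) of Theorem~\ref{thm:lower}, respectively.
\end{proof}

\end{document}
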